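\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\def\D{\mathcal{D}}
\def\E{\mathcal{E}}
\def\O{\mathcal{O}}
\def\T{\mathcal{T}}
\def\X{\mathcal{X}}
\def\Y{\mathcal{Y}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\one{\mathbf{1}}
\DeclareMathOperator{\Coh}{\mathsf{Coh}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\RHom}{\mathbb{R}Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Neg}{neg}
\DeclareMathOperator{\gl}{gl.dim}

\theoremstyle{definition}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ques}[Thm]{Question}
\numberwithin{equation}{section}

\title[Toric Fano stacks of Picard number three]{$d$-tilting bundles of line bundles on toric Fano stacks of Picard number three}
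\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Tomonaga showed that a $d$-dimensional smooth toric Fano stack of Picard number at most two has $d$-tilting bundles consisting of line bundles, and classified them by upper sets. We extend the classification to Picard number three. The first upper set of his construction is replaced by a family of upper sets, one for each primitive collection, whose windows have an intersection of the largest conceivable size. When there are at most five primitive collections, in particular for varieties, this happens exactly when the upper sets are concurrent in an order-theoretic sense.

Such families need not exist. For smooth toric Fano varieties of Picard number three we give an existence criterion by three explicit inequalities, which is exact on a large part of the parameter space and asymptotically exact on all of it. Every such variety of dimension $d\le10$ has a $d$-tilting bundle consisting of line bundles, and this fails in every dimension $d\ge11$.
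\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\subsection{Background}

A tilting bundle on a $d$-dimensional smooth proper stack is \emph{$d$-tilting} if its endomorphism algebra has global dimension at most $d$. This algebra is then $d$-representation infinite in the sense of \cite{HIO}, and in the Fano case it leads to a non-commutative crepant resolution (NCCR) of the anticanonical cone; see \cite{Tom3,HN}. We study the following form of a question raised in \cite{Tom1}.

\begin{Ques}\label{ques}
Which $d$-dimensional smooth toric Fano stacks have a $d$-tilting bundle consisting of line bundles, and what are all such bundles?
\end{Ques}

In Picard number at most two, Borisov and Hua constructed tilting bundles consisting of line bundles \cite{BH}, and Borisov and Wang proved that strong exceptional collections of line bundles of maximal length are full \cite{BW}. Tomonaga settled Question \ref{ques} in this range \cite{Tom1}: the bundles always exist, and in Picard number two they correspond to pairs of upper sets. The first member of the pair describes a toric NCCR of a singularity with class group of rank one \cite{Tom2}; see also \cite{SVdBB,MS}.

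Less is known beyond this range. Prabhu-Naik proved existence for smooth toric Fano varieties of dimension at most four \cite{PN}. In Picard number three, some families have tilting bundles consisting of line bundles \cite{LM}, whereas Efimov found Fano varieties of large dimension with none \cite{Efi}. Correspondingly, a Gorenstein toric singularity with class group of rank two may have no toric NCCR \cite{SVdB}. We show that a classification by upper sets nevertheless persists in Picard number three, and we use it to locate the boundary between existence and non-existence.

\subsection{Classification}

Let $\X=\X(P)$ be the smooth toric Fano stack of a $d$-dimensional simplicial lattice polytope $P$ with $d+3$ vertices and with the origin in its interior. Put $G=\Pic\X$, let $\vec p\in G$ be the anticanonical class, and let $q\colon G\to H=G/\Z\vec p$ be the quotient map. The number $r$ of primitive collections of $P$ is odd. Each of them determines a partial order $\le_j$ on $H$ and an element $\sigma_j\in H$, for $0\le j<r$ (Subsection \ref{gale}). For upper sets $I_j$ of $(H,\le_j)$ put
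\[J(I_\bullet):=\bigcap_{j=0}^{r-1}I_j\setminus(I_j+\sigma_j).\]
We call $I_\bullet$ \emph{concurrent} if, after each of two prescribed systems of translations, the $I_j$ behave like half-planes whose boundary lines meet in a point (Definition \ref{defconc}).

\begin{Thm}[Theorem \ref{class}]\label{introclass}
The $d$-tilting bundles on $\X$ consisting of line bundles are in bijection with the pairs $(J,I')$ of the following kind.
\begin{enumerate}
\item $J=J(I_\bullet)$ for some family of non-trivial upper sets, and $\#J$ equals the normalized volume of $P$.
\item $I'$ is a non-trivial upper set of $q^{-1}(J)$.
\end{enumerate}
The bundle is $\bigoplus_{g\in I'\setminus(I'+\vec p)}\O_\X(g)$. The condition on $\#J$ holds whenever $I_\bullet$ is concurrent, and is equivalent to concurrency if $r\le5$.
\end{Thm}

The inequality $r\le5$ holds for all varieties and for all stacks of dimension at most three. As a by-product, we classify the toric NCCRs associated with any simplicial lattice polytope with $d+3$ vertices.

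\subsection{Existence on Fano varieties}\label{introvar}

By \cite[5.7, 6.6]{Bat}, a smooth projective toric variety $X$ of Picard number three has three or five primitive collections. Those with five are exactly the ones whose invariant prime divisors have the following classes in $G=\Z^3$:
\begin{equation}\label{weights}
\begin{array}{c|ccccc}
\text{name}&v&t_i&y&u&z_i\\ \hline
\text{class}&(0,0,1)&(0,1,-b_i)&(1,-1,1)&(-1,1,0)&(1,0,-c_i)\\
\text{number}&n_v&n_t&n_y&n_u&n_z
\end{array}
\end{equation}
Here the five numbers and the $b_i$ are positive integers, and the $c_i$ are integers with $\min c_i=0$. Write $b_-=\min b_i$, $b_+=\max b_i$, $c_+=\max c_i$, $|b|=\sum b_i$ and $|c|=\sum c_i$. Then $\vec p=(\alpha,\beta,\gamma)$, where
\[\alpha=n_y+n_z-n_u,\qquad\beta=n_t+n_u-n_y,\qquad\gamma=n_v+n_y-|b|-|c|,\]
and $X$ is Fano if and only if $\alpha,\beta,\gamma>0$. Put
\begin{gather*}
L=\alpha+\beta,\qquad D=n_zn_t-n_yn_z-n_tn_u,\\
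E_1=(b_+-1)D-n_y(\beta+\gamma)-\alpha(|b|-n_t),\qquad E_2=c_+D-n_u\gamma-\beta|c|,
\end{gather*}
and consider the inequality
\begin{equation}\tag{A}\label{A}
n_y\le2\gamma+(n_t+1)b_-.
\end{equation}

\begin{Thm}[Propositions \ref{nec}, \ref{suff}]\label{introex}
Let $X$ be a $d$-dimensional smooth toric Fano variety of Picard number three. If $X$ has three primitive collections, then it has a $d$-tilting bundle consisting of line bundles. If it has five, then the following hold.
\begin{enumerate}
\item If \eqref{A} holds, $E_1\le0$ and $E_2\le0$, then $X$ has such a bundle.
\item If $X$ has such a bundle, then \eqref{A} holds, $E_1\le2(\gamma+b_+L)$ and $E_2\le2(\beta+\gamma+c_+L)$.
\end{enumerate}
In particular, for $D\le0$ such a bundle exists if and only if \eqref{A} holds.
\end{Thm}

Let $X^{(N)}$ be the Fano variety obtained by repeating every class in \eqref{weights} $N$ times. This multiplies $E_1,E_2$ by $N^2$ and their bounds in (2) by $N$. Hence the criterion is asymptotically exact.

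\begin{Cor}
The following conditions are equivalent.
\begin{enumerate}
\item Every $X^{(N)}$ has a $(\dim X^{(N)})$-tilting bundle consisting of line bundles.
\item Infinitely many $X^{(N)}$ have one.
\item $n_y\le2\gamma+n_tb_-$, $E_1\le0$ and $E_2\le0$.
\end{enumerate}
\end{Cor}

We also determine the first dimension in which existence fails.

\begin{Thm}[Theorem \ref{eleven}]
All $d$-dimensional smooth toric Fano varieties of Picard number at most three have a $d$-tilting bundle consisting of line bundles if and only if $d\le10$.
\end{Thm}

Two points are left open. We do not prove that concurrency is necessary when $r\ge7$, and we have no closed formula for existence in the zone between (1) and (2) of Theorem \ref{introex}.

\subsection*{Conventions}
We work over an arbitrary field $k$. Acyclic means that all reduced cohomology over $k$ vanishes. We write $[n]=\{1,\dots,n\}$ and $\one=(1,\dots,1)$. Tilting bundles are basic. A \emph{primitive collection} is a minimal non-face of a simplicial complex.

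Let $Z$ be a poset with an automorphism $x\mapsto x+\sigma$ such that $x<x+\sigma$ and every orbit is cofinal. The \emph{window} of a non-trivial (that is, non-empty and proper) upper set $I$ is $I\setminus(I+\sigma)$, and it determines $I$. A subset of $Z$ lies in a window if and only if it has no two elements with $x\ge y+\sigma$. It is a window if and only if, in addition, it meets every orbit \cite[Section 1]{Tom2}.

\section{Preliminaries}

\subsection{Equivariant line bundles}

Let $\Sigma$ be a simplicial complex on a finite set $V$. Let $U_\Sigma\subseteq\mathbb A^V$ consist of the points whose vanishing coordinates form a face, and let $\D(\Sigma)$ be the bounded derived category of $\mathbb G_m^V$-equivariant coherent sheaves on $U_\Sigma$. It is generated by the line bundles $\O(a)$ with $a\in\Z^V$. Put $\Neg(a)=\{i\mid a_i<0\}$, and let $\Sigma_S$ be the subcomplex induced on $S\subseteq V$. The \v Cech complex gives (see \cite{EMS}, \cite[4.1]{BH})
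\begin{equation}\label{ext}
\Ext^i(\O(a),\O(b))\cong\widetilde H^{i-1}(\Sigma_{\Neg(b-a)};k).
\end{equation}

We call $E\subseteq\Z^V$ \emph{full} if the $\O(a)$ with $a\in E$ generate $\D(\Sigma)$ as a thick subcategory. We call it \emph{rigid} if $\Sigma_{\Neg(b-a)}$ is acyclic for all $a,b\in E$ with $a\not\le b$. A subgroup $\Lambda\subseteq\Z^V$ is \emph{transversal} if $\Lambda\to\Z^F$ is injective with finite cokernel for every maximal face $F$. In this case put $\vol(\Sigma,\Lambda)=\sum_F\#(\Z^F/\Lambda)$. A \emph{saturated} set is a rigid $\Lambda$-stable set $E$ with $\#(E/\Lambda)=\vol(\Sigma,\Lambda)$.

\begin{Lem}\label{bound}
Let $\Lambda$ be transversal and let $E$ be $\Lambda$-stable.
\begin{enumerate}
\item If $E$ is rigid, then $\#(E/\Lambda)\le\vol(\Sigma,\Lambda)$, with equality if $E$ is also full.
\item Let $\Sigma=B*\Sigma'$ be the join of a simplex $B$ with $\Sigma'$. Put $\Lambda'=\{a\in\Lambda\mid a|_B=0\}$, and for $c\in\Z^B$ define the \emph{slice} $E_c=\{a\mid(c,a)\in E\}$. Then $E$ is full if and only if all its slices are full, and
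\[\#(E/\Lambda)=\sum_{c\in\Z^B/\Lambda}\#(E_c/\Lambda'),\qquad\vol(\Sigma,\Lambda)=\#(\Z^B/\Lambda)\vol(\Sigma',\Lambda').\]
Hence a rigid $E$ is saturated if and only if all its slices are.
\end{enumerate}
\end{Lem}
\begin{proof}
(1) Consider the restriction map $\Z[E]\to\bigoplus_F\Z[\Z^F]$. Its source and target are free $\Z[\Lambda]$-modules of ranks $\#(E/\Lambda)$ and $\vol(\Sigma,\Lambda)$. For $a,b\in E$, the sum of $(-1)^{\#F'}$ over the faces $F'\subseteq\Neg(b-a)$ is $1$ if $a\le b$ and $0$ otherwise. Whether $F'$ occurs depends only on $a$ and $b|_{F'}$. So an element $\sum m_b[b]$ of the kernel satisfies $\sum_{b\ge a}m_b=0$ for all $a\in E$, and is zero.

The map factors through $K_0(\D(\Sigma))$, by restriction to the closed orbits. The structure sheaves of these orbits and their twists map onto a submodule of full rank. If $E$ is full, then it is a full exceptional collection by \eqref{ext} and spans $K_0(\D(\Sigma))$. This gives equality.

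(2) Pulling back along $\mathbb A^B\times U_{\Sigma'}\to U_{\Sigma'}$ and twisting sends $\O(a)$ to $\O(c,a)$. Restricting to the zero section and taking one weight component sends $\O(c',a)$ to $\O(a)$ if $c'=c$, and to $0$ otherwise. This proves the first claim. The formulas follow by counting orbits.
\end{proof}

\subsection{Toric NCCRs and $d$-tilting bundles}

Let $P$ be a $d$-dimensional simplicial lattice polytope, with vertices indexed by $[n]$, boundary complex $\Delta$ and normalized volume $\vol(P)$. Let $\Lambda$ be the group of integral affine functions, embedded in $\Z^n$ by evaluation. Put $H=\Z^n/\Lambda$, and let $x_i\in H$ be the class of the $i$-th unit vector. Grade the polynomial ring $S$ in $n$ variables by the $x_i$. Then $R=S_0$ is a Gorenstein toric ring. For a finite set $J\subseteq H$ put
\[\Gamma_J=\End_R\Bigl(\bigoplus_{h\in J}S_h\Bigr)=(S_{h-h'})_{h,h'\in J}.\]

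Following \cite{SVdBB}, we call a non-empty $J\subseteq H$ a \emph{clique} if, for all $a,b$ in its preimage $\widetilde J\subseteq\Z^n$, the set $\Neg(b-a)$ is empty, equals $[n]$, or induces an acyclic subcomplex of $\Delta$. By the local cohomology formula in \cite[Section 2]{Tom2}, this says that $\Gamma_J$ is Cohen--Macaulay. Thus $J$ \emph{gives an NCCR} if and only if it is a clique and $\gl\Gamma_J<\infty$.

If the origin is an interior point of $P$, let $M\subseteq\Lambda$ consist of the linear functions. Then $\X(P)=[U_\Delta/\Spec k[G]]$, where $G=\Z^n/M$ is ordered by the image of $\Z^n_{\ge0}$. The class of $\one$ is $\vec p$, and $H=G/\Z\vec p$.

Let $o$ be a vertex or an interior lattice point of $P$. In the second case we take $o$ as the origin. Let $\T_o=\{o\}*\Delta_{[n]\setminus\{o\}}$ be the triangulation of $P$ by cones with apex $o$, on the set $V=[n]\cup\{o\}$. The subgroup $\Lambda\subseteq\Z^V$ is transversal, and $\vol(\T_o,\Lambda)=\vol(P)$.

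\begin{Lem}\label{rigid}
Let $E\subseteq\Z^V$ be non-empty and $\Lambda$-stable, with image $J$ in $H$.
\begin{enumerate}
\item If $o$ is a vertex, then $E$ is rigid for $\T_o$ if and only if $J$ is a clique.
\item If $o$ is interior, then $E$ is rigid if and only if $J$ is a clique and $E/\Lambda\subseteq\Z^V/\Lambda\cong G$ is a window of $q^{-1}(J)$ with respect to $\vec p$.
\end{enumerate}
For rigid $E$, the projection $E\to\widetilde J$ is an isomorphism of posets. Every clique has at most $\vol(P)$ elements.
\end{Lem}
\begin{proof}
Subsets containing $o$ induce cones in $\T_o$. The complement of $\Neg(c)$ is $\Neg(-c-\one)$, and by Alexander duality a subset of $[n]$ induces an acyclic subcomplex of $\Delta$ if and only if its complement does. Since $\one\in\Lambda$, this proves (1).

In case (2), write $E=\{(l,a+l\one)\mid l\in\Z,\ a\in E_0\}$. Rigidity says that $\Neg(b-a+l\one)$ is empty or acyclic for all $a,b\in E_0$ and $l\ge0$. By the same duality, this means that $J$ is a clique and that $a\not\ge b+\one$ for all $a,b\in E_0$. The latter is the window condition, and it also makes $E\to\widetilde J$ an isomorphism of posets. The last claim follows from (1) and Lemma \ref{bound}.
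\end{proof}

The next result allows us to move the apex $o$. The arguments are standard in the theory of NCCRs; compare \cite{SVdB}. Let $\Y=[U_{\T_o}/\Spec k[\Z^V/\Lambda]]$. This smooth tame toric stack has trivial canonical bundle and is proper and birational over $\Spec R$.

\begin{Prop}\label{switch}
Let $E$ and $J$ be as in Lemma \ref{rigid}, with $E$ rigid. The following conditions are equivalent, and they imply $\#J=\vol(P)$.
\begin{enumerate}
\item $E$ is full.
\item $T=\bigoplus_{a\in E/\Lambda}\O_\Y(a)$ generates $\D^b(\Coh\Y)$.
\item $J$ gives an NCCR.
\end{enumerate}
\end{Prop}
\begin{proof}
By \eqref{ext} and Lemma \ref{rigid} we have $\RHom_\Y(T,T)=\Gamma_J$. Put $\Phi=\RHom_\Y(T,-)$ and $\Psi=-\otimes^{\mathbb L}_{\Gamma_J}T$. The functor $\Phi$ has finite cohomological amplitude and preserves coherence, and $\Phi\Psi\cong\mathrm{id}$.

(1)$\Rightarrow$(2) Line bundles generate $\D^b(\Coh\Y)$.

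(2)$\Rightarrow$(3) Let $N$ be a finitely generated $\Gamma_J$-module. For $l\gg0$ the complex $\Phi(\tau^{<-l}\Psi N)$ lies in negative degrees, so its map to $N$ vanishes. Thus $N$ is a summand of $\Phi(\tau^{\ge-l}\Psi N)$, which is perfect by (2). The noetherian algebra $\Gamma_J$ is graded by the total degree of monomials, with degree zero part $k^J$. Taking $N=k^J$ gives $\gl\Gamma_J<\infty$.

(3)$\Rightarrow$(1) Let $c\in\Z^V$. The non-zero complex $\Phi\O(c)$ has a finite $\Lambda$-graded projective resolution. This gives a triangle $\Psi\Phi\O(c)\to\O(c)\to F\to$ in $\D(\T_o)$ whose first term is generated by $E$, and $\Phi F=0$. Grothendieck duality, applied to the coarse space over $\Spec R$ and to its finite covers by the charts $\mathbb A^{d+1}$, gives $\RHom_\Y(F,T)\cong\RHom_R(\Phi F,R)=0$. So the triangle splits. Since $\O(c)$ is indecomposable, $F=0$.

The count follows from Lemma \ref{bound}.
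\end{proof}

\begin{Cor}\label{pairs}
Let the origin be an interior point of $P$, and let $J'\subseteq G$. Then $\E=\bigoplus_{g\in J'}\O_\X(g)$ is a $d$-tilting bundle on $\X=\X(P)$ if and only if $J=q(J')$ gives an NCCR and $J'$ is a window of $q^{-1}(J)$.
\end{Cor}
\begin{proof}
The Serre functor of $\X$ is $(-\vec p)[d]$ \cite[Section 1]{Tom1}. Hence a tilting bundle $\E$ is $d$-tilting if and only if $\Ext^{>0}_\X(\E,\E(l\vec p))=0$ for all $l\ge0$. This criterion of Buchweitz and Hille uses only Serre duality; see \cite[Section 1]{Tom3}. By \eqref{ext}, the vanishing says that the preimage $E$ of $J'$ is rigid for $\T_o$, where $o$ is the origin. The stack $\Y$ is the total space of $\omega_\X$. By pulling back and restricting to the zero section, $\E$ is a generator if and only if $T$ is. Now apply Lemma \ref{rigid} and Proposition \ref{switch}.
\end{proof}

\section{Classification in Picard number three}

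\subsection{Gale diagrams}\label{gale}

Let $n=d+3$, so that $H_\R$ is a plane. We recall the structure of $P$ from \cite[5.4, 6.3]{Gru}; see also \cite[Appendix A]{Efi}. A set $F$ is a face of $\Delta$ if and only if the $x_i$ with $i\notin F$ positively span $H_\R$. No $x_i$ vanishes in $H_\R$, and no two have opposite directions.

Going around the origin, the vectors $\pm x_i$ fall into $2r$ maximal groups of constant sign, where $r=2m+1\ge3$. We index the groups by $j\in\Z/2r$, so that the $j$-th group is $\{(-1)^jx_i\mid i\in B_j\}$ and $B_{j+r}=B_j$. The \emph{blocks} $B_0,\dots,B_{r-1}$ partition $[n]$. The primitive collections are the $r$ sets $B_{j+2}\cup B_{j+4}\cup\dots\cup B_{j+2m}$. The \emph{$j$-th gap} is the closed angle between the groups $j$ and $j+1$.

Let $s_j\in H$ be the sum of the $j$-th group, and let $C_j\subseteq H$ be the monoid generated by the groups $j+1,\dots,j+r$. Let $\le_j$ be the order defined by $C_j$. Since $\sum x_i=0$, we can put
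\[\sigma_j=s_{j+2}+s_{j+4}+\dots+s_{j+r-1}=s_{j+1}+s_{j+3}+\dots+s_{j+r}.\]
Replacing $j$ by $j+r$ negates $s_j$, $C_j$ and $\sigma_j$, and we have $\sigma_{j-1}=\sigma_j+s_j$. The element $2\sigma_j$ is the sum of the generators of $C_j$, so windows in $(H,\le_j)$ with respect to $\sigma_j$ make sense. Normalize the determinant on $H_\R$ by $|\det(h,h')|=\#(H/\langle h,h'\rangle)$ for independent $h,h'$ and by $\det(s_0,s_1)>0$.

\begin{Lem}\label{galelem}
\begin{enumerate}
\item A non-empty $J\subseteq H$ is a clique if and only if $J-J$ misses all the sets $\sigma_j+C_j$. Equivalently, $J\subseteq J(I_\bullet)$ for some non-trivial upper sets $I_j$ of $(H,\le_j)$.
\item $\vol(P)=\sum\det(s_a,s_b)$, summed over $1\le a<b\le r-1$ with $a$ odd and $b$ even. The same holds after shifting all indices by a constant.
\end{enumerate}
\end{Lem}
\begin{proof}
(1) The Stanley--Reisner ring of $\Delta$ has projective dimension three. By Hochster's formula \cite[5.5.1]{BrH}, its $i$-th Betti number in the squarefree degree $F$ is $\dim\widetilde H^{\#F-i-1}(\Delta_F)$. The degrees occurring for $i=0,1$ are $\emptyset$ and the primitive collections. By Alexander duality, those for $i=3,2$ are their complements. The vectors $c$ such that $\Neg(c)$ is a primitive collection or the complement of one have image $\bigcup_j(\sigma_j+C_j)$ in $H$.

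(2) For $o\in B_0$, the maximal faces of $\T_o$ are the complements of the pairs $\{i,i'\}$ such that $x_o,x_i,x_{i'}$ positively span the plane. These are the pairs in $B_a\times B_b$ with $a,b$ as stated, and each contributes $\det(-x_i,x_{i'})$.
\end{proof}

\subsection{Cliques of maximal size}

We first treat cyclic polytopes by deletion and contraction, a method used for their triangulations in \cite{OT}. A \emph{run} of $F\subseteq[l]$ is a maximal interval contained in $F$. For $l\ge2e\ge0$, let $\Sigma(e,l)$ consist of the subsets of $[l]$ containing no $e+1$ pairwise non-consecutive elements. Its maximal faces are the unions of $e$ disjoint pairs $\{i,i+1\}$.

\begin{Lem}\label{delcon}
Let $\Lambda$ be transversal for $\Sigma(e,l)$, and let $E\subseteq\Z^l$ be $\Lambda$-stable. Assume that $\Neg(b-a)$ has at most $e$ runs for all $a,b\in E$. Then $\#(E/\Lambda)\le\vol(\Sigma(e,l),\Lambda)$, and $E$ is full if equality holds.
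\end{Lem}
\begin{proof}
If $e=0$, then $\#E\le1$ and the category is $\D^b(k)$. If $l=2e$, then the complex is a simplex and equality means $E=\Z^l$. Otherwise we use induction on $l$.

Add to $E$ all lattice points lying between two of its elements that differ only in the last coordinate. This creates no new sets $\Neg(b-a)$, and it suffices to prove the lemma for the enlarged set. Let $\varepsilon$ be the last unit vector, let $\overline E\subseteq\Z^{l-1}$ be the projection of $E$, and put $E'=E\cap(E+\varepsilon)$. The fibres of the projection are now intervals, so
\[\#(E/\Lambda)\le\#(\overline E/\Lambda)+\#(E'/\Lambda).\]
The set $\overline E$ satisfies the hypothesis for $(e,l-1)$. If $a,b\in E'$ agree in the last two coordinates, then $\Neg(b-\varepsilon-a)$ has one more run than $\Neg(b-a)$. So the slices of $E'$ along these coordinates satisfy the hypothesis for $(e-1,l-2)$. The maximal faces of $\Sigma(e,l)$ are those of $\Sigma(e,l-1)$ and those of $\{l-1,l\}*\Sigma(e-1,l-2)$. Induction and Lemma \ref{bound}(2) give the inequality. They also show that, in case of equality, $\overline E$ and all slices of $E'$ are full.

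The last coordinate vanishes on the divisor $Z=U_{\Sigma(e-1,l-2)}\times\mathbb A^1$. For $a\in E'$, the sheaf $\O_Z(a)$ is the cone of $\O(a-\varepsilon)\to\O(a)$. Since the slices of $E'$ are full, $E$ generates all $\O_Z(a)$ with $a\in\Z^l$, and hence all complexes supported on $Z$. The quotient by these complexes is $\D(\Sigma(e,l-1))$, which is generated by $\overline E$.
\end{proof}

\begin{Thm}\label{count}
Let $P$ be a $d$-dimensional simplicial lattice polytope with at most $d+3$ vertices. Every clique with $\vol(P)$ elements gives an NCCR.
\end{Thm}
\begin{proof}
By Lemma \ref{rigid} and Proposition \ref{switch}, for any choice of $o$ the theorem is equivalent to the statement that all saturated sets for $\T_o$ are full. This is clear for a simplex. We use induction on $d$.

Suppose that there is a set $B$ with $2\le\#B<n$ such that each primitive collection contains $B$ or misses it. For $o\in B$ we have $\T_o=B*\Sigma$, where $\Sigma=\Delta_{[n]\setminus B}$. Project $P$ and its lattice along the affine span of $B$. Let $P'$ and $o'$ be the images of $P$ and $B$. All maximal simplices of $\T_o$ contain $B$, so their images form a triangulation $\{o'\}*\Sigma$ of $P'$. The vertices of this triangulation on a proper face of $P'$ come from a face $F$ of $\Delta$. They are affinely independent, because $F\cup B\in\T_o$. Hence $P'$ is simplicial, $o'$ is a vertex or an interior point, and the triangulation is $\T_{o'}$. Moreover, $P'$ has dimension $d-\#B+1$ and at most $n-\#B+1$ vertices, so the induction hypothesis applies to it.

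Let $E$ be saturated for $\T_o$, and let $c\in\Z^B$. The set $\{(l,a)\mid(c+l\one,a)\in E\}$ is rigid for $\T_{o'}$, and it is stable under the affine functions that are constant on $B$. Its slices are slices of $E$. By Lemma \ref{bound}(2) it is saturated, hence full. Therefore every $E_c$ is full, and so is $E$.

If $n=d+2$, there are two disjoint primitive collections and either can serve as $B$. If $n=d+3$, any block with at least two elements can serve. In the remaining case the vertices form a cycle $\Z/(2m+1)$ with $m\ge2$, and the primitive collections are the sets of $m$ pairwise non-adjacent vertices. For the vertex $o=0$ we have $\T_o=\{o\}*\Sigma(m-1,2m)$. If a subset of $[2m]$ has $m$ runs, then it or its complement in the cycle is a primitive collection. Thus Lemma \ref{delcon} applies to the slices of any saturated set.
\end{proof}

\subsection{Concurrent upper sets}

Let $n=d+3$ again. Fix non-trivial upper sets $I_j$ of $(H,\le_j)$ for $0\le j<r$, and put $J=J(I_\bullet)$. Setting $I_{j+r}=H\setminus(I_j+\sigma_j)$, we get $C_j$-stable sets $I_j$ for all $j\in\Z/2r$, and $J$ is their intersection.

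Define $\tau_j\in H$ for $j\in\Z/2r$ by $\tau_0=\tau_1=0$ and $\tau_{j+1}=\tau_{j-1}+s_j$. For $e\in\Z/2$, let $\tau_j^e$ be the one of $\tau_j,\tau_{j+1}$ whose index has parity $e$, and put $I_j^e=I_j-\tau_j^e$. Explicitly,
\begin{align*}
I^0_\bullet&=(I_0,\ I_1-s_1,\ I_2-s_1,\ I_3-s_1-s_3,\ I_4-s_1-s_3,\ \dots),\\
I^1_\bullet&=(I_0,\ I_1,\ I_2-s_2,\ I_3-s_2,\ I_4-s_2-s_4,\ \dots).
\end{align*}
We have $\tau^e_{j+r}=\tau^e_j+\sigma_j$, so $I^e_{j+r}$ is the complement of $I^e_j$.

\begin{Def}\label{defconc}
The family $I_\bullet$ is \emph{concurrent} if, for both $e$ and all $h\in H$, the set $\{j\in\Z/2r\mid h\in I_j^e\}$ consists of $r$ consecutive residues.
\end{Def}

Call a coset of $\Z s_0$ a \emph{column}. Each of $I_0,\dots,I_{r-1}$ is stable under $s_r=-s_0$, so it meets a column in the empty set, the whole column, or a ray with a top point. Hence $I_\bullet$ is concurrent if and only if, in every column and for both $e$, the sets $I_0^e,\dots,I_{r-1}^e$ form a decreasing or an increasing chain.

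\begin{Prop}\label{conc1}
If $I_\bullet$ is concurrent, then $\#J=\vol(P)$.
\end{Prop}
\begin{proof}
It suffices to prove $\#J\ge\vol(P)$. We imitate the signed decomposition of a polygon into cones \cite{Law}.

Since $C_j$ generates $H$ as a group, $I_j$ contains all elements lying deep enough in the cone $\R_{\ge0}C_j$, and none lying deep enough in its negative. In particular, for $0<j<r-1$ it meets every column in a ray. Let $R^e$ be the union of the columns meeting $I_0^e\setminus I^e_{r-1}$. The chain $I^e_\bullet$ decreases on $R^e$ and increases elsewhere. The set $R^e$ is stable under the groups $1,\dots,r-1$. It contains all $h$ with $\det(s_0,h)\gg0$ and no $h$ with $\det(s_0,h)\ll0$.

Let $\chi_j$, $\chi'_j$ and $\rho_j$ be the indicator functions of $I_j$, $I_j+\sigma_j$ and $R^{j\bmod2}+\tau_j$. With $x^+=\max(x,0)$, put
\[f=(\chi_0-\chi'_{r-1})^++(\chi'_0-\chi_{r-1})^+-\sum_{j=1}^{r-1}(\chi_{j-1}-\chi_j)^+-\sum_{j=1}^{r-1}(\chi'_{j-1}-\chi'_j)^+.\]
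We claim that $f$ is at most the indicator function of $J$. Where the second term is $1$, both sums are positive because $\chi'_j\le\chi_j$, so $f\le0$. Elsewhere $f\le1$, and $f=1$ forces $\chi_j=1$ and $\chi'_j=0$ for all $0\le j<r$.

Each positive part in $f$ compares two members of one chain $I^e_\bullet$, translated by a common vector. These vectors are $\tau_0,\tau_r,\tau_j,\tau_{j+r}$ respectively. So the positive part equals the difference multiplied by $\rho_0,\rho_r,\rho_j,\rho_{j+r}$ respectively. Regrouping gives
\[f(h)=\sum_{j=0}^{r-1}\bigl(f_j(h)-f_j(h-\sigma_j)\bigr),\qquad f_j=\chi_j\cdot(\rho_j-\rho_{j+1}).\]
The function $\rho_j-\rho_{j+1}$ is supported on finitely many columns. Let $n_j$ be their signed number. The set $I_j$ meets each of these columns in a ray. For $j=0$, this is because $\rho_0=\rho_1=1$ on a column inside $I_0$ and $\rho_0=\rho_1=0$ on a column missing $I_0$. The case $j=r-1$ is symmetric.

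Thus, in each column, $f$ is a signed sum of indicator functions of rays. The signs add up to $(\rho_0-\rho_r)-(\rho_{2r}-\rho_r)=0$. Choose a linear form $\theta$ on $H_\R$ with $\theta(s_0)=1$. The sum of $f$ over a column is then the signed sum of the values of $\theta$ at the top points. Therefore $\sum_hf(h)=-\theta(\sum_jn_j\sigma_j)$.

For $1\le j<r$ we have $n_{j-1}+n_j=\det(s_0,s_j)$, since $\rho_{j+1}$ is the translate of $\rho_{j-1}$ by $s_j$. With $a$ odd and $b$ even in $[r-1]$, we also have $\sigma_j=\sum_{b>j}s_b-\sum_{a\le j}s_a$. Hence, in $H_\R$,
\[\sum_jn_j\sigma_j=\sum_{a<b}\bigl(\det(s_0,s_a)s_b-\det(s_0,s_b)s_a\bigr)=-\sum_{a<b}\det(s_a,s_b)\,s_0.\]
Lemma \ref{galelem}(2) gives $\sum_hf(h)=\vol(P)$.
\end{proof}

\begin{Prop}\label{conc2}
If $r\le5$ and $\#J=\vol(P)$, then $I_\bullet$ is concurrent.
\end{Prop}
\begin{proof}
Let $K_j\subseteq C_j$ be the monoid generated by $s_{j+1},\dots,s_{j+r}$, and put
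\begin{equation}\label{halfplane}
K'_j=K_j+\Z s_j=K_{j-1}\cup K_j=(s_j+K_{j-1})\cup K_j.
\end{equation}
Since $\sigma_{j-1}=\sigma_j+s_j$, the set $J-J$ misses $\sigma_j+K_j'$. Put $\pi_j=0$ if $r=3$ and $\pi_j=s_{j+3}$ if $r=5$, so that
\begin{equation}\label{sigmas}
\sigma_{j-1}=\pi_j+s_{j+1},\qquad\sigma_j=\pi_j+s_{j+1}-s_j,\qquad\sigma_{j+1}=\pi_j-s_j.
\end{equation}
Put $T_j=J\cap(J-\pi_j)$.

\emph{Step 1: the maps $J\to H/\langle s_j,\sigma_j\rangle$ and $T_j\to H/\langle s_j,s_{j+1}\rangle$ are surjective.}
The image $\overline J_j$ of $J$ in $H/\Z s_j$ injects into the first group, because $J-J$ misses $\sigma_j+K_j'$. By \eqref{sigmas}, every non-zero element of $\langle s_j,s_{j+1}\rangle$ lies, up to sign, in $\sigma_i-\pi_j+K_i$ for some $i\in\{j-1,j,j+1\}$. So $T_j$ injects into the second group.

If $r=3$, both groups have order $\vol(P)$ and they coincide, so we are done. Let $r=5$. Each $I_i$ is stable under $\pi_j$ or $-\pi_j=s_{j-2}$, so $J$ meets every coset of $\Z\pi_j$ in an interval. Hence
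\[\#J=\#\overline J_{j-2}+\#T_j\le\det(s_{j-2},\sigma_{j-2})+\det(s_j,s_{j+1})=\vol(P)\]
by Lemma \ref{galelem}(2). So both injections are bijective.

\emph{Step 2.} Fix $e$ and $h$, and put $h_j=h+\tau^e_j$. Then $h_{j+r}=h_j+\sigma_j$ and $h_j-h_{j-1}\in\{0,s_j\}$. Call $j$ \emph{forced} if $h_j\in J+K_j$, and \emph{positive} if $h_j\in J+K'_j$. If $j$ is forced, then $h\in I_j^e$. We have the following three facts.
\begin{enumerate}
\item[(i)] $j$ is positive if and only if $j-1$ or $j$ is forced.
\item[(ii)] Exactly one of $j$ and $j+r$ is positive.
\item[(iii)] If $j$ and $j+1$ are positive, then $j$ is forced.
\end{enumerate}
Fact (i) follows from \eqref{halfplane}. For (ii), Step 1 gives $h_j\in J+l\sigma_j+\Z s_j$ for some $l$. Then $j$ is positive if $l\ge0$, and $j+r$ is positive if $l<0$. If both were positive, $J-J$ would meet $\sigma_j+K'_j$.

For (iii), Step 1 gives $h_j=g+ls_j+l's_{j+1}$ with $g,g+\pi_j\in J$. If $l\le0\le l'$, then $j$ is forced. In the other cases we use $g+\pi_j$ and \eqref{sigmas}:
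\begin{itemize}
\item if $l\le0$ and $l'<0$, then $j-1+r$ is forced;
\item if $l>0$ and $l'<0$, then $j+r$ is forced;
\item if $l>0$ and $l'\ge0$, then $j+1+r$ is forced.
\end{itemize}
Each of these contradicts (i) and (ii).

By (ii), the positive residues form an odd number of arcs in $\Z/2r$. By (i), each arc has at least two elements. There are $r\le5$ positive residues, so they form one arc. By (iii), $r-1$ consecutive residues are forced. The set $\{j\mid h\in I^e_j\}$ contains them, and it contains exactly one of $j$ and $j+r$ for every $j$. So it consists of $r$ consecutive residues.
\end{proof}

\subsection{The classification}

\begin{Thm}\label{class}
Let $P$ be a $d$-dimensional simplicial lattice polytope with $d+3$ vertices. Consider the following conditions on $J\subseteq H$.
\begin{enumerate}
\item $J$ gives an NCCR.
\item $J=J(I_\bullet)$ for a family of non-trivial upper sets, and $\#J=\vol(P)$.
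\item $J=J(I_\bullet)$ for a concurrent family of non-trivial upper sets.
\end{enumerate}
Then (1)$\Leftrightarrow$(2)$\Leftarrow$(3), and all three are equivalent if $r\le5$. If the origin is an interior point of $P$, then $(J,I')\mapsto\bigoplus_{g\in I'\setminus(I'+\vec p)}\O_\X(g)$ is a bijection from the pairs of such a $J$ as in (2) and a non-trivial upper set $I'\subseteq q^{-1}(J)$ to the $d$-tilting bundles on $\X(P)$ consisting of line bundles.
\end{Thm}
\begin{proof}
If (1) holds, then $\#J=\vol(P)$ by Proposition \ref{switch}. By Lemma \ref{galelem}, $J$ lies in a clique $J(I_\bullet)$, and the two sets are equal by Lemma \ref{rigid}. The implication (2)$\Rightarrow$(1) is Theorem \ref{count}. The rest follows from Propositions \ref{conc1} and \ref{conc2} and Corollary \ref{pairs}.
\end{proof}

The simplest concurrent families consist of half-planes. They generalize the decagonal windows used for surfaces in \cite{BH}.

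\begin{Cor}\label{polygon}
Suppose that there are vectors $w_j$ in the $j$-th gap, for $0\le j<r$, such that $w_{j-1}+w_j=s_j$ in $H_\R$ for $1\le j<r$. Then a concurrent family exists.
\end{Cor}
\begin{proof}
Choose non-zero linear forms $\lambda_j$ that are non-negative on $C_j$ and vanish on $w_j$. Let $o_0\in H_\R$ be generic, and put $o_{j+1}=o_j+w_j$ and $I_j=\{h\mid\lambda_j(h-o_j)>0\}$. Then $o_j-\tau_j$ depends only on the parity of $j$. So $I^e_j$ is given by $\lambda_j(h-o_e)>0$ for $e=0,1$. The kernels of the $\lambda_j$ pass through consecutive gaps, which gives concurrency.
\end{proof}

\section{Existence on smooth toric Fano varieties}

\subsection{Columns and heights}

Let $X$ be a Fano variety as in \eqref{weights}. Its primitive collections are $vy$, $yz$, $zt$, $tu$ and $uv$ \cite[6.6]{Bat}. So the groups $0,\dots,4$ consist of the vectors $v$, $-t_i$, $y$, $-u$ and $z_i$. Let $t_-,t_+,z_-,z_+$ be the classes with $b_i=b_-$, $b_i=b_+$, $c_i=0$ and $c_i=c_+$. Note that $y+u=v$.

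We identify subsets of $H$ with $\vec p$-periodic subsets of $G$. Let $(\xi,\eta,\zeta)$ be the coordinates on $G$, and put
\begin{gather*}
\ell=\xi+\eta,\qquad\mu=\zeta+\eta,\qquad\omega=\beta\xi-\alpha\eta,\\
\phi_\pm=\zeta+b_\pm\eta,\qquad\psi=\zeta+c_+\xi.
\end{gather*}
We call $\ell$ the \emph{level}. In this section $C_j$ denotes the monoid generated in $G$. Its generators are listed below, with inequalities that they satisfy.
\[
\begin{array}{c|l|l}
C_0&-t_i,\ y,\ -u,\ z_i,\ -v&\xi\ge0,\ \eta\le0,\ \phi_+\le0\\
C_1&y,\ -u,\ z_i,\ -v,\ t_i&\ell\ge0,\ \xi\ge0,\ \mu\le0,\ \phi_-\le0\\
C_2&-u,\ z_i,\ -v,\ t_i,\ -y&\ell\ge0,\ \mu\le0,\ \zeta\le0\\
C_3&z_i,\ -v,\ t_i,\ -y,\ u&\ell\ge0,\ \eta\ge0,\ \zeta\le0\\
C_4&-v,\ t_i,\ -y,\ u,\ -z_i&\xi\le0,\ \eta\ge0,\ \psi\le0
\end{array}
\]
The inequalities describe $C_0$, $C_2$ and $C_3$ exactly, as one sees from the bases $(z_-,-t_+,-v)$, $(z_-,-y,-u)$ and $(z_-,u,-v)$. They also describe $C_4\cap\{\eta=0\}$ exactly. Put
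\[s=s_2-s_1=(n_y,\,n_t-n_y,\,n_y-|b|),\qquad s'=s_4-s_3=(n_z-n_u,\,n_u,\,-|c|).\]
Direct computation gives $s+s'+s_0=\vec p$, $\omega(s')=-\omega(s)=D$ and
\begin{equation}\label{E}
E_1=\alpha\phi_+(s)-n_y\phi_+(\vec p),\qquad E_2=\beta\psi(s')-n_u\psi(\vec p).
\end{equation}
Put also
\[\kappa=n_y-n_tb_--\gamma=(|b|-n_tb_-)-(n_v-|c|).\]
Then \eqref{A} says that $\kappa\le\gamma+b_-$.

It is convenient to translate the two chains of Definition \ref{defconc}. Put $A_j=I^0_j+s_1$ and $A'_j=I^1_j+s_2$, so that
\begin{equation}\label{Aprime}
A'_\bullet=(A_0+s,\ A_1+s_2,\ A_2,\ A_3+s_3,\ A_4-s').
\end{equation}
From now on a \emph{column} is a coset of $\Z v$ in $G$, indexed by $(\xi,\eta)\in\Z^2$. Within a level, \emph{right} means larger $\xi$. All $A_j$ are stable under $-v$. So Theorem \ref{class} says that $X$ has a $d$-tilting bundle consisting of line bundles if and only if the following holds.
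\begin{enumerate}
\item[$(*)$] There are non-empty proper $\vec p$-periodic $C_j$-stable sets $A_j\subseteq G$, for $0\le j\le4$, such that in every column each of $A_\bullet$ and $A'_\bullet$ is a decreasing or an increasing chain.
\end{enumerate}

\subsection{Obstructions}

\begin{Prop}\label{nec}
If $(*)$ holds, then \eqref{A} holds, $E_1\le2(\gamma+b_+L)$ and $E_2\le2(\beta+\gamma+c_+L)$.
\end{Prop}
\begin{proof}
For $j=1,2,3$, let $g_j(Q)$ be the value of $\zeta$ at the top point of $A_j$ in the column $Q$. Let $\mathcal R\subseteq\Z^2$ be the set of columns meeting $A_0\setminus A_4$. As in the proof of Proposition \ref{conc1}, it is non-empty and proper, and it is stable under $(1,0)$, $(0,-1)$ and $\pm(\alpha,\beta)$. The chain $A_\bullet$ decreases over $\mathcal R$ and increases elsewhere.

\emph{The inequality \eqref{A}.} We have $A'_0=A_0+s$ and $A'_4=A_4+s+s_0\supseteq A_4+s$. So the chain $A'_\bullet-s$ also increases in every column $Q\notin\mathcal R$. Now
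\begin{align*}
A'_1-s&=A_1+s_1\supseteq A_1+(|b|-n_tb_-)v,\\
A'_3-s&=A_3+s_4+s_0\subseteq A_3+(n_v-|c|)v,
\end{align*}
because $t_-\in C_1$ and $z_-\in C_3$. Hence $g_1(Q)+\kappa\le g_3(Q)$ for $Q\notin\mathcal R$. Choose $Q\in\mathcal R$ such that $Q'=Q+(0,1)\notin\mathcal R$. Using $t_-\in C_1$ and $(\alpha,\beta-1,0)\in C_3$, we obtain
\begin{align*}
g_3(Q)\le g_1(Q)\le g_1(Q')+b_-&\le g_3(Q')+b_--\kappa\\
&\le g_3(Q+(\alpha,\beta))+b_--\kappa=g_3(Q)+\gamma+b_--\kappa.
\end{align*}

\emph{The bounds on $E_1$ and $E_2$.} Let $a(i)$ be the top point of $A_2$ in the leftmost column of $\mathcal R$ of level $i$. Consecutive such columns differ by $(1,0)$ or $(0,1)$, and $a(i+L)=a(i)+\vec p$. We have $a(i)\in A_0$ and $a(i)+v\notin A_2\cup A_3\cup A_4$.

Since $y\in C_1$ and $u\in C_3$, the function $g_1-g_3$ increases strictly to the right. So $g_1<g_3$ in the column two steps to the left of $a(i)$. As $A'_1\subseteq A_1$ and $A'_3\supseteq A_3$, both chains increase in that column. It contains the points $a(i)-2y\in A_2$ and $a(i)+2u+v\notin A_2$. Therefore $a(i)-2y\in A_3\cap A'_4$ and $a(i)+2u+v\notin A'_0$. For $\delta=a(i')-a(i)$ with $i'>i$, it follows that
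\begin{gather*}
\delta+v\notin C_2,\qquad\delta+2y+v\notin C_3,\\
\delta+2u+v-s\notin C_0,\qquad\delta+2y+v-s'\notin C_4.
\end{gather*}
The first condition gives $\mu(\delta)\ge0$. The second gives $\zeta(\delta)\ge-2$ if $\eta(\delta)\ge2$.

Suppose that $\xi(\delta)=n_y+2$. By the third condition, $\phi_+(\delta)\ge\phi_+(s)-2b_+$ or $\eta(\delta)\ge\eta(s)-1$. The latter implies the former, because $\phi_+=\mu+(b_+-1)\eta$ and $\mu(s)\le0$. The vector $(n_y+2)\vec p$ is a sum of $\alpha$ consecutive differences of this kind. So $(n_y+2)\phi_+(\vec p)\ge\alpha(\phi_+(s)-2b_+)$.

Suppose that $\eta(\delta)=n_u+2$. By the fourth condition, $\psi(\delta)\ge\psi(s')-2c_+-2$ or $\xi(\delta)\ge\xi(s')-1$. Again the latter implies the former, because $\zeta(\delta)\ge-2$ and $\zeta(s')\le0$. Adding $\beta$ such differences gives $(n_u+2)\psi(\vec p)\ge\beta(\psi(s')-2c_+-2)$. By \eqref{E}, these are the two bounds.
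\end{proof}

\subsection{Constructions}

A \emph{path} is a sequence $a(i)\in G$, for $i\in\Z$, such that $\ell(a(i))=i$, $a(i+L)=a(i)+\vec p$, and $\xi,\eta,\zeta$ are non-decreasing. When $\kappa>0$ we use staircase paths in place of half-planes.

\begin{Lem}\label{stair}
If $1\le\kappa\le\gamma+b_-$, then $(*)$ holds.
\end{Lem}
\begin{proof}
Put $e=\max(0,\kappa-b_-)$, so that $e\le\gamma$ and $e\le\kappa-1$. Define paths $a$ and $\bar a$ by
\begin{align*}
&a(i)=\bar a(i)=(i,0,0)&&(0<i\le\alpha),\\
&a(i)=\bar a(i)+ev=(\alpha,i-\alpha,e)&&(\alpha<i\le L),
\end{align*}
and a third path by $a'(i+n_t)=\bar a(i)+u+s+(n_v-|c|+e)v$. Since $0<n_t\le L$, we have
\begin{equation}\label{samelevel}
\begin{aligned}
\zeta(a'(i)-a(i))&=\zeta(\bar a(i-n_t)-a(i))+\gamma+e\ge0,\\
\mu(a'(i)-a(i))&\le1+n_t-n_y+\gamma+e\le1-\kappa+e\le0.
\end{aligned}
\end{equation}
Let $A_0$ be the union of the columns weakly to the right of $a$, and let $A_4$ be its complement. Identifying paths with their images, put
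\begin{gather*}
A_1=\bigl(a\cup(a'-s_2)\bigr)+C_1,\qquad A_2=(a\cup a')+C_2,\\
A_3=\bigl(a\cup(a'-s_3)\bigr)+C_3.
\end{gather*}

We claim that each listed generator of $A_j$ is the top point of $A_j$ in its column. That is, $g'+v-g\notin C_j$ for any two generators $g,g'$. We may assume $\ell(g')\ge\ell(g)$. For $j=1,2$ it suffices that $\mu(g'-g)\ge0$, and for $j=2,3$ it suffices that $\zeta(g'-g)\ge0$. Since $\mu(s_2)=\zeta(s_3)=0$, the monotonicity of the paths and \eqref{samelevel} leave only two cases.

In the first, $j=1$, $g=a(i)$ and $g'=a'(i'+n_t)-s_2$. With $\delta=\bar a(i')-a(i)$ we have
\[\xi(g'+v-g)=\xi(\delta)-1,\qquad\phi_-(g'+v-g)=\phi_-(\delta)+b_--\kappa+e+1.\]
If $\xi(\delta)\ge1$, then $a=\bar a$ at some level in $(i,i']$. So $\phi_-(\delta)\ge0$, and the second value is positive.

In the second, $j=3$, $g=a'(i+n_t)-s_3$ and $g'=a(i'+L)$. With $\delta=a(i')-\bar a(i)$ we have
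\[\eta(g'+v-g)=\eta(\delta)-1,\qquad\zeta(g'+v-g)=\zeta(\delta)+1-e.\]
If $\eta(\delta)\ge1$, then $a=\bar a+ev$ at some level in $(i,i']$. So $\zeta(\delta)\ge e$, and the second value is positive. This proves the claim.

Thus $A_1,A_2,A_3$ agree in the columns of $a$, and $A'_1,A'_2,A'_3$ agree in the columns of $a'$. Since $y\in C_1\cap(-C_2)$ and $-u\in C_2\cap(-C_3)$, each triple decreases to the right of its path and increases to the left. Finally, $A'_0$ is the union of the columns strictly to the right of $a'$, and $A'_4$ is its complement. So $(*)$ holds.
\end{proof}

\begin{Prop}\label{suff}
A $d$-dimensional smooth toric Fano variety of Picard number three has a $d$-tilting bundle consisting of line bundles if it has three primitive collections, or if it has five and satisfies \eqref{A}, $E_1\le0$ and $E_2\le0$.
\end{Prop}
\begin{proof}
If $r=3$, the variety is a tower of projective bundles \cite[4.4]{Bat}. So all $x_i$ in one block, say $B_0$, are equal. We have $s_1=s_0+s_2$. For some $\lambda\in[0,1]$, the vector $w_1=s_1-\lambda s_0$ lies in the first gap. Apply Corollary \ref{polygon} with $w_0=\lambda s_0$ and $w_2=(\lambda-1)s_0$.

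Let $r=5$. By Lemma \ref{stair} we may assume $\kappa\le0$. The gaps $0,\dots,4$ are spanned by
\[(v,-t_+),\quad(-t_-,y),\quad(y,-u),\quad(-u,z_-),\quad(z_+,-v).\]
If $D\ge0$, take $w_\bullet=(-s,s_2,0,s_3,s')$. These vectors lie in the gaps, since \eqref{E} gives
\[-\alpha s=D(-t_+)-E_1v,\qquad\beta s'=Dz_++E_2v\qquad\text{in }H_\R.\]

If $D\le0$, take
\[w_\bullet=\bigl(\lambda v,\ s_1-\lambda v,\ s+\lambda v,\ s_4+(n_v-\lambda)v,\ (\lambda-n_v)v\bigr)\]
with $\lambda$ in the interval $[\,|b|-n_tb_-,\ n_v-|c|\,]\subseteq[0,n_v]$. This interval is non-empty because $\kappa\le0$. Regard $v$ as pointing upwards. Since $\omega(s)\ge0$, the vertical line $s+\R v$ meets the second gap in a non-empty segment. At the lower end of the interval, $w_1=-n_tt_-$, so $w_2=s_2-w_1$ lies below $\R y$. At the upper end, $w_3=n_zz_-$, so $w_2=s_3-w_3$ lies above $\R u$. Hence $w_2$ lies in the second gap for some $\lambda$ in the interval. For this $\lambda$, the vector $w_1$ lies weakly above $\R y$ and weakly below $\R t_-$, and $w_3$ lies weakly below $\R u$ and weakly above $\R z_-$. So Corollary \ref{polygon} applies.
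\end{proof}

\subsection{The first dimension of failure}

\begin{Thm}\label{eleven}
Every smooth toric Fano variety of Picard number at most three and dimension $d\le10$ has a $d$-tilting bundle consisting of line bundles. For each $d\ge11$, there is a $d$-dimensional smooth toric Fano variety of Picard number three with no such bundle.
\end{Thm}
\begin{proof}
For $d\ge11$, take
\[(n_v,n_t,n_y,n_u,n_z)=(d-10,1,5,5,2),\qquad b=(1),\qquad c=(0,d-7).\]
Then $\vec p=(2,1,1)$, so the variety is Fano. The inequality \eqref{A} reads $5\le4$, so it has no such bundle by Proposition \ref{nec}.

Let $d\le10$. By \cite{Tom1} and Proposition \ref{suff}, we may assume that $X$ is as in \eqref{weights}. If \eqref{A} fails, then $n_y\ge n_t+4\ge5$, and $\beta>0$ gives $n_u\ge5$. Since $d+3\le13$, we get $n_v=n_t=n_z=1$. Then $\gamma=1+n_y-b_-$, and \eqref{A} holds after all. So it remains to treat the cases where $E_1>0$ or $E_2>0$.

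Put $l=n_t-n_y$ and $l'=n_z-n_u$. Then $D=ll'-n_yn_u$ is positive, which forces $l,l'\ge1$. We have
\[d+3=\gamma+(|b|-n_t)+|c|+(2l+l')+2(n_y+n_u).\]
Suppose that $E_1>0$. Then $|b|-n_t\ge b_+-1\ge1$ and $(b_+-1)(D-\alpha)>2$, where $D-\alpha=(l-1)l'-n_y(n_u+1)$. This gives $2l+l'\ge7$. Now $d\le10$ forces $b_+=2$, $n_y=n_u=1$ and $(l,l')=(2,3)$. But then $(b_+-1)(D-\alpha)=1$, a contradiction.

Suppose that $E_2>0$. Then $c_+(D-\beta)>n_u\gamma$, where $D-\beta=l(l'-1)-n_u(n_y+1)$. This gives $2l+l'\ge6$. Now $d\le10$ leaves three varieties. They have $n_y=n_u=\gamma=b_+=1$ and $|c|=c_+$, with
\[(l,l',c_+)=(1,4,2),\ (1,5,1),\ (2,3,1),\qquad(\alpha,\beta)=(l'+1,l+1).\]

We verify $(*)$ for these three. Let $a$ be the path with $\xi(a(i))=\lfloor i\alpha/L\rfloor$ and $\zeta(a(i))=\lfloor i/L\rfloor$. Put
\begin{gather*}
A_1=A_2=\{g\mid\mu(g)\le\mu(a(\ell(g)))\},\qquad A_3=\{g\mid\zeta(g)\le\zeta(a(\ell(g)))\},\\
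A_0=\bigl((a+y)\cup(a+y-s)\bigr)+C_0,\qquad A_4=\bigl(a\cup(a+s')\bigr)+C_4.
\end{gather*}
We claim that, for every difference $\delta$ of two points of $a$ and every $\varepsilon\in\{0,\pm1\}$,
\[\delta+u+\varepsilon s\notin C_0,\qquad\delta+y+\varepsilon s'\notin C_4.\]
We have $|\omega(\delta)|<L=\omega(y)=-\omega(u)$. Since $\omega\ge0$ on $C_0$ and $\omega\le0$ on $C_4$, the claim holds for $\varepsilon\ge0$. If $\xi(\delta+u-s)\ge0$, then $\xi(\delta)>0$, so $\mu(\delta)\ge0$ and $\phi_+(\delta+u-s)\ge1$. If $\eta(\delta+y-s')\ge0$, then $\eta(\delta)\ge2$, so $\beta\xi(\delta)>\alpha-\beta$. In all three cases this gives $\xi(\delta)\ge l'-2$, and hence $\psi(\delta+y-s')\ge1$. This proves the claim.

By the claim, $A_0$ and $A'_0$ contain $a+y$ and miss $a+v$, while $A_4$ and $A'_4$ contain $a$ and miss $a+y$. Also $A'_j=A_j$ for $j=1,2,3$. So both chains increase in the columns of $a$ and decrease in the columns of $a+y$. The comparison between the $(j-1)$-st and the $j$-th member of a chain propagates from these columns along the $j$-th group, which lies in $C_{j-1}\cap(-C_j)$. Thus both chains increase weakly to the left of $a$ and decrease strictly to its right, where ``weakly'' and ``strictly'' refer to the position of the column. So $(*)$ holds.
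\end{proof}

\begin{thebibliography}{SVdBB}

\bibitem[Bat]{Bat}
V.~V. Batyrev, \emph{On the classification of smooth projective toric varieties}, Tohoku Math. J. 43 (1991), 569--585.

\bibitem[BH]{BH}
L.~Borisov and Z.~Hua, \emph{On the conjecture of King for smooth toric Deligne--Mumford stacks}, Adv. Math. 221 (2009), 277--301.

\bibitem[BW]{BW}
L.~Borisov and C.~Wang, \emph{On strong exceptional collections of line bundles of maximal length on Fano toric Deligne--Mumford stacks}, arXiv:1907.01135.

\bibitem[BrH]{BrH}
W.~Bruns and J.~Herzog, \emph{Cohen--Macaulay rings}, revised ed., Cambridge University Press, 1998.

\bibitem[Efi]{Efi}
A.~I. Efimov, \emph{Maximal lengths of exceptional collections of line bundles}, J. London Math. Soc. 90 (2014), 350--372.

\bibitem[EMS]{EMS}
D.~Eisenbud, M.~Musta\c{t}\u{a} and M.~Stillman, \emph{Cohomology on toric varieties and local cohomology with monomial supports}, J. Symbolic Comput. 29 (2000), 583--600.

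\bibitem[Gr\"u]{Gru}
B.~Gr\"unbaum, \emph{Convex polytopes}, 2nd ed., Springer, 2003.

\bibitem[HN]{HN}
N.~Hanihara and Y.~Nakajima, \emph{Non-commutative crepant resolutions via higher rank vector bundles}, arXiv:2611.35649.

\bibitem[HIO]{HIO}
M.~Herschend, O.~Iyama and S.~Oppermann, \emph{$n$-representation infinite algebras}, Adv. Math. 252 (2014), 292--342.

\bibitem[LM]{LM}
M.~Laso\'n and M.~Micha\l ek, \emph{On the full, strongly exceptional collections on toric varieties with Picard number three}, arXiv:1003.2047.

\bibitem[Law]{Law}
J.~Lawrence, \emph{Polytope volume computation}, Math. Comp. 57 (1991), 259--271.

\bibitem[MS]{MS}
A.~Malter and A.~Sheshmani, \emph{Non-commutative crepant resolutions for (almost) simplicial toric algebras}, arXiv:2602.21802.

\bibitem[OT]{OT}
S.~Oppermann and H.~Thomas, \emph{Higher-dimensional cluster combinatorics and representation theory}, J. Eur. Math. Soc. 14 (2012), 1679--1737.

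\bibitem[PN]{PN}
N.~Prabhu-Naik, \emph{Tilting bundles on toric Fano fourfolds}, arXiv:1501.05871.

\bibitem[SVdB]{SVdB}
\v S.~\v Spenko and M.~Van den Bergh, \emph{Non-commutative crepant resolutions for some toric singularities I}, Int. Math. Res. Not. (2020), 8120--8138.

\bibitem[SVdBB]{SVdBB}
\v S.~\v Spenko and M.~Van den Bergh, with an appendix by J.~P. Bell, \emph{On the noncommutative Bondal--Orlov conjecture for some toric varieties}, Math. Z. 300 (2022), 1055--1068.

\bibitem[Tom1]{Tom1}
R.~Tomonaga, \emph{Higher representation infinite algebras and toric Fano stacks of Picard number one or two}, arXiv preprint, November 2025.

\bibitem[Tom2]{Tom2}
R.~Tomonaga, \emph{Non-commutative crepant resolutions of toric singularities with divisor class group of rank one}, arXiv:2510.26252.

\bibitem[Tom3]{Tom3}
R.~Tomonaga, \emph{Weak del Pezzo surfaces are characterized by the existence of $2$-tilting bundles}, arXiv:2510.26199.

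\end{thebibliography}

\end{document}
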